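# Exact results for the dipolar gap of tunneling two-level systems and the low-temperature anomalies of amorphous solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions between tunneling two-level systems (TLSs) deplete their density of states (DOS) at low energies. Simulations have suggested that this depletion explains the anomalous temperature dependence of several properties of glasses. We treat the simulated model analytically. At any interaction strength we find the exact functional form of the finite-temperature DOS, and prove a power-law lower bound with an explicit exponent $\mu$. For weak interactions we obtain the entropy and the joint distribution of bias and tunneling amplitude, with error bounds independent of system size. To first order in $\mu$, the thermal conductivity varies as $T^{2-\mu}$ and the equilibrium specific heat as $T^{1+\mu/2}$. The latter anomaly is half of that inferred from the single-particle DOS. We also derive a formula for the slope ratio of the sound velocity, which reaches $1:-1$ for $\mu\approx0.1$.

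## I. Introduction

Below about 1 K, glasses of very different composition share a nearly linear specific heat and a nearly quadratic thermal conductivity [1]. The standard tunneling model (STM) [2] attributes both laws to independent TLSs, whose bias $\Delta$ and tunneling amplitude $\Delta_0$ are distributed as $P_0/\Delta_0$.

Measurements depart from the STM systematically. One finds $C\propto T^{1+\alpha}$ and $\kappa\propto T^{2-\beta}$ with small positive $\alpha$ and $\beta$. The sound velocity is logarithmic in $T$ on both sides of a maximum, but the two slopes have a ratio near $1:-1$ instead of the predicted $1:-1/2$. The dielectric constant behaves similarly. The data are reviewed in Ref. [3].

A natural cause is the $1/R^3$ interaction between TLSs, which opens a dipolar gap in the DOS. The gap has been studied by self-consistent stability arguments [4], by lowest-order pair calculations at finite temperature [5,6] (see also Ref. [7]), by a renormalization group for multi-TLS excitations [8], and in mean-field theory [9]. To our knowledge, none of these treatments bounds the terms it neglects. A different mechanism for the slope ratio was proposed in Ref. [10].

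Churkin, Matityahu, Maksymov, Burin and Schechter [3] simulated an interacting model at two coupling strengths and fitted its DOS by

$$n(T,E)\approx B(T)\,(T^2+E^2)^{\mu/2}.\tag{1}$$

Inserting this DOS into the STM formulas, they reproduced the observed anomalies. Their analysis leaves four points open. Equation (1) is empirical, and its exponent is a fitting parameter. Tunneling enters only through two alternative prescriptions, neither of them exact. Finally, the specific heat counts only flips of single TLSs.

Here we address these points for the same model in equilibrium. Two results hold at any coupling: an exact representation that replaces Eq. (1), and a power-law lower bound. Two more hold at weak coupling with proven error bounds: the distribution of $(\Delta,\Delta_0)$, and the entropy. The leading depletion term is the pair term of dipolar-gap theory [5,6]. Our contribution there is the error bound, the closed form including tunneling, and the resulting relations between observables.

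Section II defines the model. Section III treats the DOS, the thermal properties and the sound velocity, and then compares with simulations and experiments. Section IV summarizes. The longer proofs are in the appendices.

## II. Model and TLS-DOS

As in Ref. [3], TLSs occupy the sites of a periodic cubic lattice of unit spacing, each with probability $x$, and

$$\mathcal H=\sum_i h_i\tau_i+\sum_{i<j}J_{ij}\tau_i\tau_j,\qquad \tau_i=\pm1.\tag{2}$$

All $h_i$ and $J_{ij}$ are independent centered Gaussians, with standard deviations $h_0$ and $\sigma_{ij}=J_0/(R_{ij}^3+1)$. We denote the density of $h_i$ by $\rho$, and put $\rho_0=\rho(0)=1/(\sqrt{2\pi}h_0)$. The disorder average is $\mathbb E$, and $k_B=1$.

We single out one TLS, labeled $*$, and give it a tunneling term $\frac12\Delta_0\tau_*^x$. Let $\tau$ be the configuration of the other TLSs and $H'(\tau)$ their energy. Write $J_j=J_{*j}$, $\sigma_j=\sigma_{*j}$ and $X(\tau)=\sum_jJ_j\tau_j$. The tagged TLS has bias $\Delta=2(h_*+X)$ and energy $E=\sqrt{\Delta^2+\Delta_0^2}$.

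Let $n(\Delta,\Delta_0,T)$ be the equilibrium probability density of $\Delta$. Without interactions its value at $\Delta=0$ is $n_0=\rho_0/2$. Interactions thus replace the STM distribution by $(P_0/\Delta_0)\,n/n_0$.

The partition function of the tagged TLS is proportional to $Z(\Delta)=\cosh(E/2T)$. Expanding it in $\Delta_0$ gives a sum over imaginary-time paths with positive weights. Hence

$$\frac{Z(\Delta+2v)}{Z(\Delta)}=\int\Pi(dm)\,e^{-mv/T},\tag{3}$$

where $\Pi$ is the probability distribution of the time average $m\in[-1,1]$ of $\tau_*$.

Define the Gibbs distributions $G_m(\tau)\propto e^{-(H'+mX)/T}$. For a given $\tau$, the bias equals $\Delta$ when $h_*=\Delta/2-X(\tau)$. At that field, $\tau$ has probability

$$\frac{e^{-H'(\tau)/T}Z(\Delta)}{\sum_{\tau'}e^{-H'(\tau')/T}Z\big(\Delta+2X(\tau')-2X(\tau)\big)}.$$

By Eq. (3) this is the harmonic mean of the $G_m(\tau)$. We obtain the exact formula

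$$n=\frac12\,\mathbb E\sum_\tau\rho\Big(\frac\Delta2-X\Big)M(\tau),\qquad M(\tau)=\Big[\int\frac{\Pi(dm)}{G_m(\tau)}\Big]^{-1}.\tag{4}$$

If the distribution of $h_*$ is flat, as in the STM, $n/n_0$ reduces to the depletion factor

$$\theta=\mathbb E\sum_\tau M(\tau).\tag{5}$$

A harmonic mean never exceeds the arithmetic mean, so $\sum_\tau M\le1$. For Gaussian $h_*$ with $J_0\lesssim h_0$, the quantities $n/n_0$ and $\theta$ differ by $O[(\Delta^2+J_0^2)/h_0^2]$, by Eq. (A4) below.

## III. Results

### A. TLS-DOS

**Result 1 (any coupling).** *For $\Delta_0=0$ there is a probability distribution $\nu_T$ on $w\ge0$ such that*

$$\theta(T,E)=\int\frac{\nu_T(dw)}{1+\sinh^2(w/2T)/\cosh^2(E/2T)}.\tag{6}$$

To prove this, note that $\Pi$ now gives $m=\mp1$ the weights $(1\pm p)/2$, where $p=\tanh(\Delta/2T)$. Write $G_{\mp1}=\bar G\,(1\pm t)$ with $t=\tanh(w/2T)$, so that $w=T\ln(G_{-1}/G_{1})$. Then

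$$M=\bar G\,\frac{1-t^2}{1-pt}.$$

The symmetry $J_j\to-J_j$ makes $\theta$ even in $\Delta$. The even part of $M$ is $\bar G(1-t^2)/(1-p^2t^2)$, which is $\bar G$ times the kernel in Eq. (6). Therefore $\nu_T$ is the distribution of $|w|$ under $\mathbb E\sum_\tau\bar G$.

Equation (6) also holds when the other TLSs tunnel, if the DOS is defined as the symmetrized spectral weight of $\tau_*^x$. One replaces $\tau$ by a pair of eigenstates $k,l$ of $H'\mp X$, counted with weight $|\langle k|l\rangle|^2$. The two states joined by the flip have total Gibbs weight equal to the same harmonic mean of $G_{-1}(k)$ and $G_1(l)$, and the rest of the proof is unchanged. The structure is that of the $P(E)$ theory of Coulomb blockade, with $w$ playing the role of a dissipated work [11].

It follows that $\theta$ is nondecreasing in $E$ and analytic for $|\mathrm{Im}\,E|<\pi T$. The form (1) has branch points at $E=\pm iT$, and so cannot be exact for any nonzero interaction. No stronger general constraint exists, since a single unbiased neighbor with random coupling $w/2$ realizes any $\nu_T$.

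The depth of the gap is governed by

$$\Phi(\Delta,\Delta_0,T)=\frac{\rho_0T}{2}\,\mathbb E\sum_j\ln\frac{Z(\Delta+4J_j)\,Z(\Delta-4J_j)}{Z(\Delta)^2}.\tag{7}$$

We write

$$\Phi_0=\Phi(0,0,T)=\rho_0T\,\mathbb E\sum_j\ln\cosh\frac{2J_j}{T},\qquad \Gamma=\mathbb E\sum_j\frac{J_j^2}{2h_0^2}.$$

**Result 2 (any coupling).** *For every system size and all $T$, $\Delta$ and $\Delta_0$,*

$$\frac n{n_0}\ge\exp\Big(-\Phi_0-2\Gamma-\frac{\Delta^2}{8h_0^2}\Big).\tag{8}$$

The proof is in App. A. The natural small parameter of the model is

$$\epsilon=\frac{J_0}{h_0}\Big(1+\ln\frac{J_0}{T}\Big).$$

**Result 3 (weak coupling).** *For $T\le J_0$ and $\epsilon\le1$,*

$$\theta=1-\Phi+O(\epsilon^{3/2}),\qquad\frac n{n_0}=e^{-\Delta^2/8h_0^2}(1-\Phi)+O(\epsilon^{3/2}).\tag{9}$$

*The implied constants are absolute. In particular, they do not depend on the system size, $\Delta$ or $\Delta_0$.*

The proof, in App. B, assumes neither decay of correlations nor the absence of a glass phase.

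For an infinite lattice and $T,E\ll J_0$, the sum (7) can be evaluated (App. D):

$$\Phi=\mu\Big[\ln\frac WT-\varphi\Big(\frac\Delta T,\frac{\Delta_0}T\Big)\Big],\qquad\mu=\frac83\,\frac{xJ_0}{h_0}.\tag{10}$$

Here $W$ is $J_0$ times a lattice constant, and $\mu$ is the familiar coefficient of the dipolar-gap logarithm [4,5]. The function $\varphi$ is universal:

$$\varphi=\lim_{K\to\infty}\Big[\ln(2\pi K)-\sum_{k=0}^{K-1}\frac{2\pi T\,\Omega_k}{\Omega_k^2+\Delta^2}\Big],\qquad\Omega_k^2=\Delta_0^2+(2k+1)^2\pi^2T^2.\tag{11}$$

Without tunneling it becomes, with $z=E/T$ and $\psi$ the digamma function,

$$\varphi_0(z)=\ln2\pi+\mathrm{Re}\,\psi\Big(\frac12+\frac{iz}{2\pi}\Big).\tag{12}$$

Since $\Phi_0\simeq\mu\ln(W/T)$ up to a constant, the bound (8) is a true power law $T^\mu$. Result 3 shows that it is attained to first order at $\Delta=\Delta_0=0$.

### B. Thermal conductivity and specific heat

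Resonant phonon absorption at energy $E$ samples $n$ with a weight that is uniform in $\Delta/E\in(0,1)$. We denote this average by a bar. Appendix D shows that

$$\bar\varphi(z)=\frac12\Big[\varphi_0(z)+\frac1z\int_0^z\varphi_0(z')\,dz'\Big].\tag{13}$$

The two terms correspond to the two prescriptions of Ref. [3], which read the simulated DOS as a function of $E$ or of $\Delta$. To first order, the correct answer is exactly their arithmetic mean.

The thermal conductivity is [2,3]

$$\kappa\propto T^2\int\frac{z^3\,dz}{\sinh^2(z/2)\tanh(z/2)\,\bar n(zT,T)}\propto T^2\Big[1+\mu\ln\frac WT+\mathrm{const}\cdot\mu\Big].\tag{14}$$

Hence $\beta=\mu$ to first order.

The specific heat behaves differently. Let $s(T)$ be the equilibrium entropy per TLS of the model (2), and let $s_2(z)=\ln(1+e^{-z})+z/(1+e^z)$ be the entropy of a single TLS.

**Result 4.** *At any coupling, $\int d\Delta\,n(\Delta,0,T)\,s_2(\Delta/T)\le s\le\pi^2\rho_0T/6$. For $T\le J_0$ and $\epsilon\le1$, uniformly in the system size,*

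$$s=\frac{\rho_0T}{2}\int_{-\infty}^\infty dz\,s_2(z)\Big[1-\frac12\Phi(zT,0,T)\Big]+O\Big(\rho_0T\,\epsilon^{3/2}\ln^3\frac e\epsilon\Big).\tag{15}$$

The proof is in App. C. With Eq. (10),

$$s=\frac{\pi^2}6\rho_0T\Big[1-\frac\mu2\ln\frac WT+\mathrm{const}\cdot\mu\Big],\qquad\alpha=\frac\mu2=\frac\beta2.\tag{16}$$

Inserting the single-particle DOS into the STM formula, as in Ref. [3], gives $\alpha=\mu$ and so doubles the equilibrium anomaly.

The factor $1/2$ has a simple origin. A pair with $|J|\gg T$ removes a window of width $2|J|$ from the soft flips of each member. It also creates one window of the same width in which the joint flip is soft. Such conversion of single flips into cluster flips underlies the renormalization group of Ref. [8].

### C. Sound velocity and dielectric constant

We use the same response formulas as Ref. [3], in which each TLS responds in the frozen field of the others. With tunneling strength $C_0$, frequency $\omega$, relaxation constant $A$ and $y=\Delta_0/E$, one has $\delta v/v=-C_0(\chi_{\rm res}+\chi_{\rm rel})$, where

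$$\chi_{\rm res}=\int_0^{\tilde E}\frac{dE}E\tanh\frac E{2T}\;\frac{\bar n}{n_0},$$

$$\chi_{\rm rel}=\int_0^\infty\frac{dE}{2T\cosh^2(E/2T)}\int_0^1\frac{dy}y\,\frac{\sqrt{1-y^2}\;\,n/n_0}{1+\omega^2/[Ay^2E^3\coth(E/2T)]^2}.\tag{17}$$

The cutoff $\tilde E$ is of order $h_0$. Let $T_1$ be the temperature at which the two logarithmic asymptotes of the noninteracting model cross.

Appendix D evaluates the slopes $S=d(\delta v/v)/d\ln T$ to first order in $\mu$. For $T\ll T_1$ and for $T_1\ll T\ll J_0$ they are, respectively,

$$S_-=C_0\Big[1-\mu\ln\frac{W'}T\Big],$$

$$S_+=-\frac{C_0}2\Big[1-\mu\ln\frac{W'}T+3\mu\Big(\ln\frac T{T_1}+2\ln2-\frac12\Big)\Big].\tag{18}$$

Here $W'=2We^{\gamma_E+1/2}/\pi$, and $\gamma_E$ is Euler's constant. Slopes are understood as differences over a fixed temperature ratio. The remainder in Eq. (9) contributes $O(\epsilon^{3/2})$ times logarithms, so the coefficient of $\mu$ is exact.

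If the slopes are measured at $T_-$ and $T_+$, the cutoff $W'$ cancels:

$$\frac{S_+}{S_-}=-\frac12\left\{1+\mu\Big[\ln\frac{T_+}{T_-}+3\ln\frac{T_+}{T_1}+6\ln2-\frac32\Big]\right\}.\tag{19}$$

The same ratio applies to the dielectric constant. Because $\mu=\beta$, Eq. (19) relates the slope ratio to the thermal conductivity with no adjustable parameter.

The square bracket is large. For $T_\pm=4^{\pm1}T_1$ it equals $9.6$, and the ratio is $-1$ already at $\mu\approx0.10$. Equation (19) also shows that $-1$ is not a universal value, since the ratio depends on the temperature window.

### D. Relation to simulations and experiments

The simulations of Ref. [3] have $x=1/2$, $h_0=10$ K and $J_0=2$ or $3$ K. Result 2 applies to their equilibrium state without approximation.

Take $J_0=2$ K and $T=0.5$ K. Summing the shells with $R^2\le9$ directly, and the rest as an integral, gives $\Phi_0\approx0.49$ and $2\Gamma\approx0.06$. Hence $n(0,0,T)\ge0.58\,n_0$. The tabulated fit of Ref. [3] gives $0.0124\ {\rm K}^{-1}$. This is $0.62\,n_0$ if that table is normalized as our $n$, so the bound lies about 7% below the simulation.

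The remaining comparisons extrapolate first-order formulas beyond the range in which the error bound is small.

Equation (10) gives $\mu=0.27$ and $0.40$, against the simulated low-temperature exponents $0.20$ and $0.27$. At $T=0.5$ K, fits of Eq. (1) over $0<E<2T$ gave exponents smaller than the latter by factors $0.63$ and $0.56$. Equation (12) accounts for this further reduction. At $z=1$ and $z=2$, $\varphi_0(z)-\varphi_0(0)$ equals $0.19$ and $0.62$, whereas $\frac12\ln(1+z^2)$ equals $0.35$ and $0.80$. Fitting with Eq. (1) therefore lowers the apparent exponent by a factor between $0.56$ and $0.77$.

For vitreous silica, $\kappa\propto T^{1.95}$ [3]. Equation (19) then predicts a slope ratio of $-0.74$ for $T_\pm=4^{\pm1}T_1$ and $-0.85$ for $T_\pm=10^{\pm1}T_1$. The equilibrium gap thus supplies a substantial part of the observed anomaly, though not all of it.

If the elastic and electric couplings are independent and their strengths have ratio $r$, the electric part multiplies $\mu$ by $\sqrt{1+r^2}$. For the values of $r$ quoted in Ref. [3], this factor is $1.04$ for silica and $1.8$ for coverglass.

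## IV. Summary

At any coupling, the finite-temperature depletion factor of interacting TLSs has the form (6), and the DOS is bounded below by a power law with exponent $\mu=8xJ_0/3h_0$. At weak coupling, the distribution of bias and tunneling amplitude and the entropy are given by Eqs. (9)–(11) and (15), with errors bounded uniformly in the system size. These results fix the anomalies of all four observables by one number, through $\beta=\mu$, $\alpha=\mu/2$ and Eq. (19).

The last three relations are established only to first order, which does not distinguish a power law from a logarithm. Except in Result 1, the neighbors of the tagged TLS are Ising variables, as in Ref. [3]. Equations (14) and (17) are the standard response formulas and omit collective relaxation. Finally, Eq. (16) describes full equilibrium, which a calorimetric experiment reaches only if joint flips have time to occur.

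## Appendix A: Proof of the lower bound

The proof works for any probability distribution $\Pi$ on $[-1,1]$. It needs only that $H'=\sum_jh_j\tau_j+V(\tau)$, with $V$ independent of the $h_j$ and $J_j$. We first fix the positions.

Fix $\tau$. Let $\tau^S$ be $\tau$ with the set $S$ flipped, and put $b_S=\sum_{j\in S}J_j\tau_j$. Then

$$\frac1{M(\tau)}=\sum_Se^{-[H'(\tau^S)-H'(\tau)]/T}\int\Pi(dm)\,e^{2mb_S/T}.$$

Define $y_j=(T/2)\ln\cosh(2J_j/T)$, so that $0\le y_j\le|J_j|$, and put $y_S=\sum_{j\in S}y_j$. In the Gaussian integral over the fields, substitute $h_j\to h_j-\tau_jy_j$. This adds $2y_S$ to each energy difference, and gives

$$\frac n{n_0}=\mathbb E\sum_\tau\frac{G_0(\tau)}{\mathcal A}\exp\Big[\sum_j\frac{2h_j\tau_jy_j-y_j^2}{2h_0^2}-\frac{(\Delta/2-X)^2}{2h_0^2}\Big],\tag{A1}$$

$$\mathcal A=\sum_SG_0(\tau^S)\int\Pi(dm)\,e^{2(mb_S-y_S)/T}.$$

Apply Jensen's inequality under the probability measure $\mathbb E\sum_\tau G_0$. Under this measure the $J_j$ are independent of $h$, $V$ and $\tau$. There are three estimates.

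1. Averaging over the signs of the $J_j$ turns $e^{2(mb_S-y_S)/T}$ into $\prod_{j\in S}\cosh(2mJ_j/T)/\cosh(2J_j/T)\le1$. So the mean of $\mathcal A$ is at most $1$, and the mean of $\ln\mathcal A$ is at most $0$.
2. Gaussian integration by parts gives $\mathbb E\,h_j\langle\tau_j\rangle/h_0^2=\mathbb E\,\partial\langle\tau_j\rangle/\partial h_j$. This is at least $-2\rho_0$, because $\langle\tau_j\rangle$ decreases monotonically from $1$ to $-1$ as $h_j$ increases. These terms therefore contribute at least $-2\rho_0\sum_j\mathbb Ey_j=-\Phi_0$.
3. The quadratic terms contribute at least $-2\Gamma-\Delta^2/8h_0^2$.

This proves Eq. (8) for fixed positions. Another use of Jensen's inequality averages over them. Omitting the last term in the exponent of Eq. (A1) gives

$$\theta\ge e^{-\Phi_0-\Gamma}.\tag{A2}$$

We need two further estimates. First, apply Eq. (A2) to $(\Pi+\delta_0)/2$, whose harmonic mean is $2MG_0/(M+G_0)$. Since $\sum_\tau M\le1$,

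$$\mathbb E\sum_\tau\frac{(M-G_0)^2}{M+G_0}\le2(\Phi_0+\Gamma),\qquad\mathbb E\sum_\tau|G_1-G_0|\le2\sqrt{\Phi_0+\Gamma}.\tag{A3}$$

The second inequality follows from the first, with $\Pi=\delta_1$, by the Cauchy–Schwarz inequality.

Second, $G_m$ depends on $h_j$ and $J_j$ only through $h_j'=h_j+mJ_j$. Write

$$J_j=\tilde J_j+\frac{m\sigma_j^2\,h'_j}{h_0^2+m^2\sigma_j^2},$$

where $\tilde J_j$ is a centered Gaussian, independent of $h'_j$, with variance at most $\sigma_j^2$. The triangle inequality for the root-mean-square norm then gives

$$\mathbb E\sum_\tau G_mX^2\le\sum_j\sigma_j^2+\frac1{h_0^2}\Big(\sum_j\sigma_j^2\Big)^2.\tag{A4}$$

Averaging over $\Pi$ shows that the same bound holds with $M$ in place of $G_m$.

## Appendix B: Proof of the weak-coupling formula

For any system size and positions, the number of sites with $\sigma_j>\eta$ is $O(J_0/\eta)$. Hence, for $\eta\le J_0$,

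$$\sum_{\sigma_j>\eta}\sigma_j=O\Big(J_0\ln\frac{eJ_0}\eta\Big),\qquad\sum_{\sigma_j\le\eta}\sigma_j^2=O(J_0\eta).\tag{B1}$$

Since $T\ln\cosh(2J/T)\le\min(2|J|,2J^2/T)$, we have $\Phi_0=O(\epsilon)$ and $\Gamma=O(\epsilon^2)$.

For a distribution $\Pi$, define

$$\lambda(b)=\int\Pi(dm)\,e^{2mb/T},\qquad K(b)=\frac T4\ln[\lambda(b)\lambda(-b)].$$

For the distribution in Eq. (3), $\Phi=2\rho_0\,\mathbb E\sum_jK(J_j)$. For any $\Pi$,

$$\lambda(b)\lambda(-b)-1=\iint\Pi(dm)\,\Pi(dm')\Big[\cosh\frac{2b(m-m')}T-1\Big].\tag{B2}$$

By convexity in $m$ and $m'$, this is largest when $\Pi$ puts equal weights on $\pm1$. Thus $0\le K\le K_0$, where $K_0(b)=(T/2)\ln\cosh(2b/T)$.

**Switching on one coupling.** We turn on the $J_j$ one at a time, starting from $\theta=1$, and compute the increment $\theta_j-\theta_{j-1}$ due to $J_j$.

Let $\zeta$ be the configuration of all TLSs other than $*$ and $j$, and put $X_j=\sum_{k\ne *,j}J_{jk}\tau_k$. Let $Q_{m,s}(\zeta)$ be the Gibbs distribution of $\zeta$ with $\tau_*$ replaced by $m$ and $\tau_j$ by $s$. It depends on neither $h_j$ nor $J_j$. Put $M_s=[\int\Pi(dm)/Q_{m,s}]^{-1}$.

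For $\tau=(s,\zeta)$, set $a=-sh_j$ and $b=sJ_j$. Separating the two values of $\tau_j$ in the partition function gives

$$\frac1{G_m(\tau)}=\frac1{Q_{m,s}(\zeta)}+\frac{e^{2(sX_j+mb-a)/T}}{Q_{m,-s}(\zeta)}.$$

Integrating over $\Pi$, we find

$$M(\tau)=\frac{M_s}{1+e^{2(u+\delta(b)-a)/T}},\qquad u=sX_j+\frac T2\ln\frac{M_s}{M_{-s}},\qquad\delta(b)=\frac T2\ln\tilde\lambda(b).$$

Here $\tilde\lambda$, and likewise $\tilde K$, is formed from the probability distribution $\tilde\Pi(dm)=M_{-s}\,\Pi(dm)/Q_{m,-s}$.

Averaging over $a$ gives $M_s\,R(u+\delta)$, where

$$R(u)=\int\frac{\rho(a)\,da}{1+e^{2(u-a)/T}}.$$

The function $\rho_T=-R'$ is $\rho$ smoothed over a width of order $T$. It obeys $|\rho_T'|\le h_0^{-2}$ and $0\le\rho_0-\rho_T(u)=O[\rho_0(u^2+T^2)/h_0^2]$.

Now $|\delta(b)|\le|b|$, the even part of $\delta$ is $\tilde K$, and $\sum_\zeta M_s\le1$. Taylor's theorem and the symmetry of $b$ therefore give

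$$\theta_j-\theta_{j-1}=-\mathbb E\sum_{s=\pm1}\sum_\zeta M_s\,\rho_T(u)\,\tilde K(b)+O(\sigma_j^2/h_0^2).\tag{B3}$$

**Comparison with the decoupled system.** Let $Q^\circ=Q_{0,0}$ and

$$\xi(\zeta)=\max_{m,s=\pm1}\big|\ln(Q_{m,s}/Q^\circ)\big|.$$

The function $\ln(Q_{m,s}/Q^\circ)$ is concave in $(m,s)$ and vanishes at the origin. Its modulus is therefore at most $\xi$ on the whole square $[-1,1]^2$.

Each corner distribution is obtained from $Q^\circ$ by adding independent centered Gaussian fields, of variance at most $\sigma_{*k}^2+\sigma_{jk}^2$. Equations (A3) and (B1) apply to these fields. Using also $\min(1,|\ln t|)\le2|1-t|$, we get

$$\mathbb E\sum_\zeta|Q_{\pm1,\pm1}-Q^\circ|=O(\sqrt\epsilon),\qquad\mathbb E\sum_\zeta Q^\circ\min(1,\xi)=O(\sqrt\epsilon).\tag{B4}$$

Where $\xi\le1$, we have $M_s=Q^\circ[1+O(\xi)]$ and $|u|\le|X_j|+T$. Moreover $e^{-2\xi}\le d\tilde\Pi/d\Pi\le e^{2\xi}$. Since the integrand in Eq. (B2) is nonnegative, this implies $e^{-4\xi}\le\tilde K/K\le e^{4\xi}$.

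Where $\xi>1$, we use $\rho_T\tilde K\le\rho_0K_0$ together with

$$\sum_{\xi>1}M_s\le1-\sum_{\xi\le1}Q^\circ(1-\xi)=\sum_\zeta Q^\circ\min(1,\xi).$$

Combining the two regions gives

$$\Big|\sum_\zeta M_s\rho_T\tilde K-\rho_0K\Big|=O\Big(\rho_0K_0(b)\sum_\zeta Q^\circ\Big[\min(1,\xi)+\frac{X_j^2+T^2}{h_0^2}\Big]\Big).$$

The sum on the right is independent of $b$. Under $Q^\circ$, the couplings in $X_j$ are independent of $\zeta$, so the mean of $X_j^2$ is $O(J_0^2)$. Inserting this and Eq. (B4) into Eq. (B3), and summing over $j$, yields

$$\theta=1-\Phi+O(\Phi_0\sqrt\epsilon+\Gamma)=1-\Phi+O(\epsilon^{3/2}).$$

The same proof applies if any subset of the $J_j$ is set to zero.

**The Gaussian weight.** Put $g=\rho(\Delta/2-X)-\rho(\Delta/2)$. Then

$$2n-\rho(\Delta/2)\,\theta=\mathbb E\sum_\tau gG_0+\mathbb E\sum_\tau g\,(M-G_0).$$

Under $G_0$, $X$ is a centered Gaussian, so the first term is $O(\rho_0\Gamma)$. In the second, $|g|\le\rho_0|X|/h_0$. The Cauchy–Schwarz inequality with Eqs. (A3) and (A4) bounds it by $O(\rho_0\sqrt\epsilon\,J_0/h_0)$. This completes the proof of Eq. (9).

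## Appendix C: Proof of the entropy formula

Order the TLSs by independent labels, uniform on $[0,1]$, and apply the chain rule for entropy. This standard device [12] gives

$$s=\int_0^1dq\;\mathbb E\,\mathsf H(\tau_*|\tau_A),\tag{C1}$$

where $\mathsf H$ is the conditional Shannon entropy and $A$ contains each other TLS with probability $q$.

The log-odds of $\tau_*=-1$ are $z=2(h_*+U)/T$, where $U=\frac12\int_{-1}^1\langle X\rangle_m\,dm$ does not depend on $h_*$. The conditional entropy is a function $\mathsf h(z)\in[0,s_2(z)]$, determined by the marginals $G^A_{\pm1}$ of $G_{\pm1}$ on $A$. Hence

$$\mathbb E\,\mathsf H(\tau_*|\tau_A)=\frac T2\,\mathbb E\int dz\,\rho\Big(\frac{zT}2-U\Big)\mathsf h(z).$$

Using $\rho\le\rho_0$ and $\int s_2\,dz=\pi^2/3$ gives the upper bound in Result 4. Conditioning on all other TLSs instead of $A$ gives the lower bound. By Eq. (A4), $\mathbb EU^2=O(J_0^2)$ at weak coupling, so replacing $\rho$ by $\rho_0$ costs $O(\rho_0T\epsilon^2)$.

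**An auxiliary model.** Let primes denote the model with $J_j=0$ for all $j\notin A$. There the likelihood ratio $G'_{-1}/G'_1$ depends only on $\tau_A$, so conditioning on $\tau_A$ is equivalent to conditioning on all of $\tau$.

For each $\tau$, change the integration variable from $z$ to the conditional log-odds $z+w/T$. The weight of $\tau$ becomes $M(\tau)$, and Result 3 gives

$$\mathbb E\int\mathsf h'\,dz=\int dz\,s_2(z)\,[1-q\,\Phi(zT,0,T)]+O(\epsilon^{3/2}).\tag{C2}$$

The factor $q$ comes from averaging over $A$.

**Restoring the other couplings.** First turn on, one at a time, the couplings with $j\notin A$ and $\sigma_j>\epsilon^2T$. The marginal $G^A_{\pm1}$ is a mixture of the marginals of $Q_{\pm1,1}$ and $Q_{\pm1,-1}$, with a weight that is monotonic in $h_j\pm J_j$. Averaged over $h_j$, the modulus of the change in this weight is at most $\rho_0|J_j|$.

By Eq. (B4), each step therefore changes $G_{\pm1}^A$ by $O(\rho_0\sigma_j\sqrt\epsilon)$ in mean $\ell^1$ norm. By Eq. (B1), these changes add up to $O[\epsilon^{3/2}\ln(e/\epsilon)]$.

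Then turn on all remaining couplings together. For them $\Phi_0+\Gamma=O(\epsilon^3)$, so Eq. (A3) bounds the change by $O(\epsilon^{3/2})$. Altogether,

$$d=\max_\pm\tfrac12\big\|G_{\pm1}^A-G_{\pm1}'^A\big\|_1\quad\text{satisfies}\quad\mathbb E\,d=O[\epsilon^{3/2}\ln(e/\epsilon)].$$

If two joint distributions differ by at most $d$ in total variation, the conditional entropies of a binary variable differ by at most $f(d)=2d\ln2+(1+d)\ln(1+d)-d\ln d$ [13]. Thus

$$\int|\mathsf h-\mathsf h'|\,dz\le\int\min[s_2(z),f(d)]\,dz.$$

The right side is concave in $d$ and is $O[d\ln^2(e/d)]$. By Jensen's inequality its mean is $O[\epsilon^{3/2}\ln^3(e/\epsilon)]$. Equations (C1) and (C2), with $\int_0^1q\,dq=\frac12$, now give Eq. (15).

## Appendix D: Scaling function and logarithmic slopes

**Scaling function.** For $T\ll J_0$ at fixed $E/T$, the difference $\Phi-\Phi_0$ is a convergent Riemann sum with range $(J_0/T)^{1/3}$. The number of neighbors per unit $|J|$ is then $(4\pi/3)\sqrt{2/\pi}\,xJ_0/J^2$. With $v=4|J|$,

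$$\Phi-\Phi_0=\mu T\int_0^\infty\frac{dv}{v^2}\ln\frac{Z(\Delta+v)\,Z(\Delta-v)}{Z(\Delta)^2\cosh^2(v/2T)}.$$

The same density gives $\Phi_0=\mu[\ln(J_0/T)+\mathrm{const}]$, which defines $W$.

Now use $Z(\Delta)=\prod_k(\Omega_k^2+\Delta^2)/\omega_k^2$, where $\omega_k=(2k+1)\pi T$. Each factor contributes

$$2\,\mathrm{Re}\int_0^\infty\frac{dv}{v^2}\ln\Big[1+\frac{v^2}{(\Omega_k-i\Delta)^2}\Big]-\frac{2\pi}{\omega_k}=\frac{2\pi\Omega_k}{\Omega_k^2+\Delta^2}-\frac{2\pi}{\omega_k}.$$

The sum over $k$ converges absolutely and gives Eqs. (10)–(12).

At fixed $E$ we have $\Omega_k^2+\Delta^2=\omega_k^2+E^2$. Averaging over $\Delta/E$ gives

$$\overline{\frac{\Omega_k}{\Omega_k^2+\Delta^2}}=\frac12\Big[\frac{\omega_k}{\omega_k^2+E^2}+\frac1E\arctan\frac E{\omega_k}\Big].$$

The second term is the mean of the first over energies in $(0,E)$, which proves Eq. (13). In particular, $\bar\varphi(z)=\ln z-\frac12+O(z^{-2})$ for large $z$.

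**Resonant slope.** For $E\gg T$, the temperature-dependent part of Eq. (7) is $O(\mu T^2/E^2)$. We may therefore cut off $\chi_{\rm res}$ at a fixed energy $E_c$ with $T\ll E_c\ll J_0$.

Put $L=\ln(E_c/T)$ and $\ell=\ln(W/T)$. We use

$$\int_0^{E_c/T}\tanh\frac z2\,\frac{dz}z=L+k_0,\qquad k_0=\ln\frac{2e^{\gamma_E}}\pi,$$

together with the large-$z$ form of $\bar\varphi$. Up to a constant,

$$\chi_{\rm res}=(1-\mu\ell)(L+k_0)+\frac\mu2(L^2-L).$$

Hence $d\chi_{\rm res}/d\ln T=-[1-\mu(\ell+k_0+\frac12)]$. Since $\chi_{\rm rel}$ is negligible for $T\ll T_1$, this gives $S_-$.

**Relaxational slope.** For $T\gg T_1$, the $y$ integral in Eq. (17) is cut off at $y\propto(T_1/T)^{3/2}$. The logarithm is multiplied by $n$ at $\Delta_0=0$. The difference between $\varphi$ and $\varphi_0$ is integrable against $dy/y$ and adds only a constant. So

$$\chi_{\rm rel}=\frac32\ln\frac T{T_1}\,\big[1-\mu(\ell-\langle\varphi_0\rangle)\big]+\mathrm{const}\cdot\mu,$$

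where $\langle\varphi_0\rangle$ is the average with weight $dz/[2\cosh^2(z/2)]$ on $z>0$. To compute it, use

$$\int_{-\infty}^\infty\frac{(\pi/2)\,dt}{(a+it)\cosh^2\pi t}=\psi'\big(a+\tfrac12\big),\qquad\sum_{k=1}^{K}\psi'(k)=\ln K+\gamma_E+1+o(1).$$

Applied to Eq. (11) with $a=k+\frac12$, these give $\langle\varphi_0\rangle=\ln2\pi-\gamma_E-1$. Therefore

$$\frac{d\chi_{\rm rel}}{d\ln T}=\frac32\Big[1-\mu\big(\ell-\langle\varphi_0\rangle\big)+\mu\ln\frac T{T_1}\Big].$$

Finally, $k_0+\frac12+\langle\varphi_0\rangle=2\ln2-\frac12$. Adding the two derivatives gives $S_+$ in Eq. (18), and expanding the ratio gives Eq. (19).
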